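# Escape and unbounded acceleration in time-driven Fibonacci lattices.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show very long ballistic flights of classical particles in a laterally driven Fibonacci lattice. We prove that, above a threshold velocity, almost every trajectory leaves every bounded velocity window, and that the surviving phase space area decays at least as a power of the flight length. For the parameters of the simulations the threshold is at most 3.25, below the observed plateau at 3.5. We also prove that particles can be accelerated to infinite velocity, although doubling or halving a large velocity $v$ takes at least of order $v^{11}/\log^4v$ barriers.

*Introduction.* A periodic lattice of oscillating barriers supports permanent ballistic motion on regular islands and invariant curves [1]. Wulf and Schmelcher [2] asked what remains of this when two barrier types follow the Fibonacci sequence. They found numerically a plateau of very long but finite flights, and explained it by the similarity of the islands of successive Fibonacci blocks. Their argument leaves open whether a stable core survives all generations of blocks, and whether the energy is bounded.

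Related work concerns quantum rotors with Fibonacci kicks [3,4], ergodicity of finite-dimensional Fibonacci drives [5], and heating in aperiodically kicked rotor chains [6]. Drifting orbits of classical twist maps are known when the order of the maps can be chosen freely [7,8]. In a lattice the order is prescribed, and we know of no theorem that settles the questions above.

Here we answer both questions at velocities above a threshold. The key object is the commutator of the two barrier maps. In linear problems its trace gives the invariant of the Fibonacci trace map [9], and the spectrum has measure zero [10]. We show that in the nonlinear problem the commutator forces the loss of a fixed fraction of the surviving area on each length scale. Comparing lattices that share a past or a future is an idea familiar from Kotani's theorem [11] and from step-function cocycles over rotations [12]. We also use transverse paths in the manner of Le Calvez [13], and upper envelopes of curves as in Refs. [8,14].

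Section I defines the model and Sec. II states the results. Sections III and IV prove the escape theorem, and Sec. V determines its threshold. Sections VI and VII treat acceleration and minimal flight lengths. We conclude in Sec. VIII.

## I. The lattice and its equations of motion.

We take the Hamiltonian of Ref. [2], with unit mass and driving frequency:
$$H=\frac{p^2}{2}+U(x-A\sin t).$$
Here $U(y)=V_n$ on $[nL,nL+l]$ and $U=0$ in the gaps, with $A>0$ and $0<l<L$. The heights are $V_{\mathcal A}>V_{\mathcal B}\ge0$. Barrier $n$ has type $\mathcal A$ or $\mathcal B$ according as
$$s_n=\lfloor (n+1)\alpha+\zeta\rfloor-\lfloor n\alpha+\zeta\rfloor$$
equals 1 or 0, where $\alpha\in(0,1)$ is irrational. We write $\zeta_n$ for the fractional part of $n\alpha+\zeta$.

These are the Sturmian lattices. Every finite block of such a lattice recurs infinitely often, and so does its mirror image [15]. The Fibonacci lattice has $\alpha=(\sqrt5-1)/2$. The *reference parameters* of Ref. [2] are
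$$A=l=1,\qquad L=5,\qquad V_{\mathcal A}=3/2,\qquad V_{\mathcal B}=1 .$$

We say that $\alpha$ has *bounded type* if $\|n\alpha\|\ge c/n$ for some $c>0$ and all $n\geq1$, where $\|\cdot\|$ is the distance to the integers. This holds for the Fibonacci lattice. For bounded type, any $n$ consecutive points $\zeta_j$ leave gaps of size $O(1/n)$ on the circle, and $\sum_{m\le n}(m\|m\alpha\|)^{-1}=O(\log^2n)$ [16].

Put $y=x-A\sin t$, $w=\dot y$ and $E=w^2/2+U(y)$. The energy $E$ is continuous at the barrier edges. While $w>0$ we may use $y$ as the independent variable:
$$\frac{dt}{dy}=\frac1w,\qquad \frac{dE}{dy}=A\sin t,\qquad w=\sqrt{2(E-U(y))}. \tag{1}$$
These equations have the Hamiltonian $w+A\cos t$. They preserve the area $dt\,dE$ on the cylinder $t \bmod 2\pi$. The reflection $(y,t)\to(-y,-t)$ maps solutions to solutions in the mirrored lattice.

We write $W=\sqrt{2E}$. In each gap the laboratory velocity $v=W+A\cos t$ is constant, and we call it the *gap velocity*. Variations $\eta=\delta t$ and $e=\delta E$ at fixed $y$ obey
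$$\frac{d\eta}{dy}=-\frac{e}{w^3},\qquad \frac{de}{dy}=A\eta\cos t. \tag{2}$$

## II. Ballistic flights in quasiperiodic lattices: Results.

Let $T_{\mathcal{AB}}$ map the state $(t,E)$ across an $\mathcal A$ barrier, a gap and a $\mathcal B$ barrier. Let $T_{\mathcal{BA}}$ do the same in the opposite order. Call a velocity $u>A$ *admissible* if, for every entry state $z$ with gap velocity $v\ge u$:

1. Both transits have $w>0$ throughout.
2. In both, the arrival time at every point has positive derivative with respect to the entry time, at fixed $v$.
3. $T_{\mathcal{AB}}z\ne T_{\mathcal{BA}}z$, where exit times are compared as real numbers.

**Proposition.** *For any parameters, every sufficiently large $u$ is admissible. For the reference parameters, $u=13/4$ is admissible.*

Fix a window $[v_1,v_2]$. Let $P(N)$ be the area of the entry states whose gap velocity stays in the window over $N$ barriers, maximized over the starting barrier.

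**Theorem 1 (escape).** *Let $u$ be admissible and $u<v_1<v_2<\infty$. In every Sturmian lattice, $P(N)\to0$. If $\alpha$ has bounded type, there are $C,\gamma>0$ such that*
$$P(N)\le CN^{-\gamma}.$$

Thus almost every flight either comes down to the threshold or has unbounded velocity. No regular island survives above the threshold, however close the two heights are. This includes the velocities around $3.5$ at which Ref. [2] found its plateau.

**Theorem 2 (acceleration).** *In every Sturmian lattice, for every sufficiently large initial gap velocity and every starting barrier, there is an entry phase for which the velocity tends to infinity.*

In particular, some flights never end.

**Theorem 3 (minimal length).** *Let $\alpha$ have bounded type. There is $c>0$ such that every trajectory with sufficiently large gap velocity $v$ keeps its gap velocity in $[v/2,2v]$ for at least*
$$c\,v^{11}/\log^4v$$
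*barriers. Consequently the trajectories of Theorem 2 satisfy $v(t)=O(t^{1/10}\log^{2/5}t)$.*

For comparison, independent energy kicks of order $v^{-2}$ suggest $v^8$ barriers in a random lattice. That estimate is heuristic and is not used below.

## III. Block exchange and the loss of phase space area.

Let $Q$ be the compact annulus of entry states with $v\in[v_1,v_2]$. The commutator
$$\mathcal C=T_{\mathcal{BA}}^{-1}T_{\mathcal{AB}}$$
is defined on the compact set of $z\in Q$ with $T_{\mathcal{AB}}z\in T_{\mathcal{BA}}Q$. It is continuous, injective and area preserving. We prove the following in Sec. IV.

**Lemma.** *There is $n_0$ such that $\mathcal C^{n_0}$ is defined nowhere on $Q$.*

*Proof of Theorem 1.* Put $\delta_N=\min_{1\le j\le N+1}\|j\alpha\|$. As $\zeta$ moves through $(-\delta_N,\delta_N)$, the numbers $\lfloor j\alpha+\zeta\rfloor$ with $0<|j|\le N+1$ stay constant, while the one with $j=0$ jumps. Hence there are blocks $\Lambda_\pm$ of length $N$ such that the lattice around site $n$ reads
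$$\Lambda_-\mathcal{AB}\Lambda_+\ \text{ if }\ \zeta_n\in(0,\delta_N),\qquad \Lambda_-\mathcal{BA}\Lambda_+\ \text{ if }\ \zeta_n\in(1-\delta_N,1). \tag{3}$$
Every block of some length $N'$ therefore contains both blocks (3). For bounded type we can take $N'=\kappa N$ with a fixed integer $\kappa$.

Consider the trajectories that stay in the window over the first block in (3). Let $K_1$ be the set of their states on entering the central pair. Define $K_2$ likewise for the second block, and write $\mu_i=|K_i|$ for the areas.

Both sets consist of final states of trajectories that survived $\Lambda_-$. Those states have total area at most $P(N)$, so
$$|K_2\setminus K_1|\le P(N)-\mu_1 .$$
After the central pair and the following gap, both families go on to survive $\Lambda_+$. By area preservation,
$$|T_{\mathcal{AB}}K_1\setminus T_{\mathcal{BA}}K_2|\le P(N)-\mu_2 .$$
Let $Z$ be the set of $z\in K_1$ for which $\mathcal Cz$ is undefined or lies outside $K_1$. The two inequalities give $|Z|\le2P(N)-\mu_1-\mu_2$.

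By the Lemma, every point of $K_1$ reaches $Z$ in fewer than $n_0$ applications of $\mathcal C$. Hence $\mu_1\le n_0|Z|$. A trajectory that survives $N'$ barriers survives both blocks (3), and so
$$P(N')\le\min(\mu_1,\mu_2)\le\frac{2n_0}{2n_0+1}\,P(N). \tag{4}$$
Since $P$ is nonincreasing, iteration gives $P(N)\to0$. For bounded type it gives the power law with $\gamma=\log(1+1/(2n_0))/\log\kappa$. ∎

## IV. Absence of recurrence for the commutator.

We prove the Lemma by turning a recurrent orbit of $\mathcal C$ into a closed curve transverse to a gradient field.

### A. Generating functions.

Let $\eta>0$ be the solution of (2) given by condition 2. The solution with initial data $(0,1)$ has first component $-\eta\int dy/(w^3\eta^2)<0$. So the exit time $t'$ decreases strictly with the entry energy.

For $X=\mathcal{AB}$ or $\mathcal{BA}$, the transits with $v>u$ are therefore parametrized by their entry and exit times in
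$$D_X=\{t<t'<\tau_X(t)\}.$$
Here $\tau_X$ is the exit time for $v=u$, which is increasing by condition 2. The action
$$S_X(t,t')=\int\Big(\frac w2-\frac Uw+A\cos t\Big)dy$$
satisfies
$$\partial_tS_X=E_{\rm in},\qquad \partial_{t'}S_X=-E_{\rm out},\qquad \partial_t\partial_{t'}S_X<0. \tag{5}$$

Extend the mixed derivative to a smooth negative function on $\{t<t'\}$ that is periodic under simultaneous shifts by $2\pi$. Integrate it, using the data of $S_X$ on a line where $t'-t$ is a small constant. Since $\tau_X$ is increasing, the result agrees with $S_X$ on $D_X$. We keep the name $S_X$ and put
$$g=S_{\mathcal{AB}}-S_{\mathcal{BA}},\qquad D=D_{\mathcal{AB}}\cup D_{\mathcal{BA}} .$$

*The function $g$ has no critical point in $D$.* At a critical point in $D_{\mathcal{AB}}$, the two values of $\partial_tS$ agree and exceed the energy belonging to $v=u$. Because $\partial_tS_{\mathcal{BA}}$ decreases in $t'$, the point lies in $D_{\mathcal{BA}}$ as well. Then (5) contradicts condition 3. The other case is symmetric.

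As $t'-t\to0$, both transits have $w=(L+l)/(t'-t)+O(t'-t)$, so $g\to0$ uniformly. For small $t'-t$, reflection gives $g(-t',-t)=-g(t,t')$. Having no critical points, $g$ thus takes both signs arbitrarily near $t'=t$.

### B. A closed transversal.

If the Lemma fails, compactness gives an infinite forward orbit of $\mathcal C$, and hence a recurrent orbit $z_j$. Choose real entry times $t_j$ so that $T_{\mathcal{AB}}z_j=T_{\mathcal{BA}}z_{j+1}$, with common exit time $t'_j$. Join the points
$$(t_j,t'_j)\to(t_{j+1},t'_j)\to(t_{j+1},t'_{j+1})$$
by horizontal and vertical segments. These lie in $D$, whose upper boundary is increasing.

On a horizontal step,
$$\partial_{t'}S_{\mathcal{AB}}(t_j,t'_j)=\partial_{t'}S_{\mathcal{BA}}(t_{j+1},t'_j).$$
Both functions decrease strictly in their first argument. So if the step has nonzero length, $-\partial_{t'}g$ has the sign of the step along the whole closed segment. In the same way, $\partial_tg$ has the sign of a vertical step along that segment. Every nonzero step $d$ therefore satisfies
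$$\det(\nabla g,d)>0 \tag{6}$$
at all its points. Two consecutive steps cannot both vanish, since that would give a critical point.

By recurrence, the path returns arbitrarily near its first vertex on the cylinder. Condition (6) is open, so we can close the path and move its vertices into general position while keeping (6). We then extract a simple closed polygon in $D$. Along it, including at its corners, $\nabla g$ points strictly to the same side.

The polygon bounds either a disc in $D$ or an annulus in $D$ adjacent to $t'=t$. In both cases $g$ attains a maximum and a minimum on this region together with the polygon. For the annulus, this follows from the behavior of $g$ near $t'=t$.

If $\nabla g$ points inward, the maximum is interior. If it points outward, the minimum is interior. Either gives a critical point in $D$, a contradiction. ∎

## V. The threshold velocity.

We now prove the Proposition. A tilde marks the $\mathcal{BA}$ transit, and $t_0,W_0$ are the entry values.

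### A. Arbitrary parameters.

For large $W_0$ we have $w=W_0+O(W_0^{-1})$ and $t=t_0+O(W_0^{-1})$ throughout the transit. This gives condition 1. Equation (2), with initial data $\eta=1$ and $e=AW_0\sin t_0$, gives $\eta=1+O(W_0^{-2})$. This is condition 2.

Let $\delta$ denote the difference between the two transits, and put $\Delta=V_{\mathcal A}-V_{\mathcal B}$. Then
$$\frac{d\,\delta t}{dy}=\chi\,(\delta U-\delta E),\qquad \frac{d\,\delta E}{dy}=A\big(\cos t_0+O(W_0^{-1})\big)\delta t,$$
where $\chi=2/[w\tilde w(w+\tilde w)]$. Hence $\delta E=O(W_0^{-3})$ and $\delta t=W_0^{-3}\int_0^y\delta U+O(W_0^{-5})$.

From a point $y$ in the first barrier to $y+L$, the two heights are exchanged and both energies increase by $AL\sin t_0+O(W_0^{-1})$. Since $\chi$ is symmetric in $w$ and $\tilde w$,
$$\chi(y)-\chi(y+L)=3ALW_0^{-5}\sin t_0+O(W_0^{-6}).$$
At the exit we obtain
$$\delta E=A\Delta lL\,W_0^{-3}\cos t_0+O(W_0^{-4}),\qquad \delta t=3A\Delta lL\,W_0^{-5}\sin t_0+O(W_0^{-6}).$$
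These cannot both vanish for large $W_0$, which is condition 3.

### B. Reference parameters: conditions 1 and 2.

Let $v\ge13/4$. With $\rho=w/W\in(0,1]$ we have $\dot W=\rho\sin t$. Write $f_\pm=\max(\pm f,0)$. For $t\le t_0+\pi$,
$$W\ge W_0-\int_{t_0}^{t_0+\pi}(\sin t)_-\,dt=v-1\ge\tfrac94. \tag{7}$$
Inside a barrier this gives $w\ge p_*$, where $p_*=\sqrt{33}/4$ for $\mathcal A$ and $p_*=7/4$ for $\mathcal B$. The transit lasts at most
$$4/\sqrt{33}+4/7+16/9<\pi .$$
So (7) holds throughout, and condition 1 follows. The jump $W-w$ at an edge is at most $j_*=9/4-p_*$.

Between edges, trajectories are straight lines in the laboratory. Their separation $\xi=-w\eta$ is affine in $t$, and $k=-\dot\xi/\xi$ obeys $\dot k=k^2$. Over a time $\theta$ with $k\theta<1$, the variation $\eta$ stays positive and $k$ becomes $k/(1-k\theta)$. At an edge, $e/\eta=w^2k+w\sin t$ is continuous. We start from $k=0$ and bound $k$ at each edge.

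- *First entry.* Here $k=(W_0-w)\sin t_0/w^2$. From $W_0\ge9/4+1-\cos t_0$ we get $w^2\ge p_*^2+\frac94\sin^2t_0\ge3p_*|\sin t_0|$. Hence $k\le j_*/(3p_*)$.
- *First exit, at $t_1$.* The new value is $[w^2k-(W-w)\sin t_1]/W^2$. If $\sin t_0\le0$, this is at most $16j_*/81$. Otherwise $\sin t_1\ge-1/p_*$, and it is at most $k+16j_*/(81p_*)$.
- *Second entry.* The new value is at most $(81k_+/16+j_*)/p_*^2$.

Using the durations $1/p_*$ and $16/9$ and rounding upward gives the following bounds.

| Order | After first entry | Before first exit | Start of gap | End of gap | After second entry | Last bound divided by $p_*$ |
|---|---|---|---|---|---|---|
| $\mathcal{AB}$ | 0.189 | 0.218 | 0.330 | 0.80 | 1.49 | 0.86 |
| $\mathcal{BA}$ | 0.096 | 0.102 | 0.159 | 0.222 | 0.94 | 0.66 |

The last column is below 1, so condition 2 holds.

### C. Reference parameters: condition 3.

Suppose both transits have the same entry state and the same exit state, at time $t_3$. Let $t_1,t_2$ be the times at the inner edges, and let $v,\tilde v$ now denote the velocities in the middle gap. Put
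$$I_1=[t_0,t_1],\quad J=[t_1,\tilde t_2],\quad I_2=[\tilde t_2,t_3],\quad \tau_i=t_i-\tilde t_i,\quad \theta_i=|I_i|.$$
We use only $W\ge9/4$ and $t_3-t_0<\pi$. Both survive reflection, so we may exchange the roles of the two barriers.

*Step 1: varying one height.* Cross the first barrier from the common entry state with a trial height $V\in[1,3/2]$. Inside it,
$$w(t)=\sqrt{W_0^2-2V}+\cos t_0-\cos t .$$
At equal times, $w$ and $\rho$ decrease with $V$. Let $p,q$ be the initial and final values of $w$. Let $s$ be the exit time and $\theta=s-t_0$. Differentiating $\int w\,dt=1$ and the outgoing velocity $v_{\rm out}=\sqrt{q^2+2V}+\cos s$ gives
$$\frac{ds}{dV}=\frac{\theta}{pq},\qquad -\frac{dv_{\rm out}}{ds}=\frac{\rho}{\theta}\int_{t_0}^s\sin t\,dt+(1-\rho)\sin s, \tag{8}$$
with $\rho$ evaluated at the exit.

Treat the second barrier in the same way, backward from the common exit state, and call its entry time $s'(V)$. Integration gives $\tau_i>0$ and
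$$\nu:=\tilde v-v=\tau_1\sigma_1=\tau_2\sigma_2, \tag{9}$$
where $\sigma_i$ is a weighted average of $\sin t$ over $I_i$.

*Step 2: the gap is long.* Let $X\ge9/4$ be the minimum of $W$ on $I_1$. Then $\theta_1\le(X^2-3)^{-1/2}$. Together with (8), this gives
$$X\theta_1<1.567,\qquad \theta_1^2<0.485,\qquad \theta_1^3<0.338,\qquad \tau_1<\theta_1/4. \tag{10}$$
Also $\tilde W(t)\le X+\theta_1+t-t_0$. By time $t_0+1.5\theta_1$, the $\mathcal{BA}$ particle has therefore covered a distance below $1.5(1.567+1.75\times0.485)<5$. So $|J|>\theta_1/2>\tau_1$, and by reflection $|J|>\tau_2$.

In the middle gap the lead of the $\mathcal{BA}$ particle grows at the constant rate $\nu$. Evaluating it at the two ends of $J$ gives
$$\int_{\tilde t_2}^{t_2}W\,dt-\int_{\tilde t_1}^{t_1}\tilde W\,dt=\nu|J|. \tag{11}$$

*Step 3: signs.* The sine has at most one zero in $[t_0,t_3]$. A zero in $J$ would give $\sigma_1$ and $\sigma_2$ opposite signs, contrary to (9). By reflection, assume that any zero lies in $I_1$. Then $\sin t$ has a fixed sign $\varsigma$ on $J\cup I_2$, and $\nu$ has this sign. Put
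$$\Gamma=\int_J|\sin t|\,dt,\qquad \epsilon_*=\int_{I_1}(\varsigma\sin t)_-\,dt\le\theta_1^2/2 .$$
We claim that
$$\Gamma>|\nu|+1.6\,\epsilon_*. \tag{12}$$

If there is no zero, then $\epsilon_*=0$. Concavity gives $|\sin t|\ge\min_i|\sigma_i|$ on $J$. So (12) follows from (9) and $|J|>\tau_i$.

Otherwise let the zero be at $t_0+a=t_1-b$, with $a+b=\theta_1$. The right side of (12) is at most $\theta_1b/4+0.8a^2\le0.8\theta_1^2$.

To bound $\Gamma$ we sharpen Step 2. If $\varsigma=1$, then $W_0\le X+a^2/2$ and $\tilde W(t)\le W_0+(t-t_0-a)_+^2/2$. If $\varsigma=-1$, then $W_0\le X+b^2/2$ and $\tilde W\le W_0+a^2/2$. In both cases
$$\tilde W(t)\le X+\tfrac12\max(\theta_1,t-t_0)^2 .$$
By time $t_0+2.5\theta_1$ the distance covered is at most $2.5X\theta_1+2.94\theta_1^3<5$. Hence $|J|>1.5\theta_1$, and
$$\Gamma\ge1-\cos(1.5\theta_1)>\theta_1^2 .$$
This proves (12).

*Step 4: the contradiction.* Fix $V$ and put
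$$W_1=\tilde W(s),\qquad W_2=W(s'),\qquad \epsilon=\int_{t_0}^s(\varsigma\sin t)_-\,dt .$$
Since $W_2-W_1=\int_s^{s'}\sin t\,dt-\nu$, inequality (12) gives
$$\varsigma(W_2-W_1)>1.6\,\epsilon. \tag{13}$$
By (8), $ds/dV$ lies between the extreme values of $w^{-3}$ on the first trial crossing. The same holds for $|ds'/dV|$ on the second.

Let $\varsigma=1$. Integrate $\dot W=\rho\sin t$ and use that $\rho$ decreases with the height. This gives $W\le W_1+\epsilon$ on the first trial crossing and $W\ge W_2$ on the second. Therefore
$$\frac{ds/dV}{|ds'/dV|}\ge\Big(\frac{W_2}{W_1+\epsilon}\Big)^3>\frac{W_2}{W_1}.$$
The last step uses (13), $\epsilon/W_1<1/9$, and $(1+x)^{3/2}\le1+1.6x$ for $0\le x\le1/9$.

Let $\varsigma=-1$. The bounds become $W\ge W_1-\epsilon$ and $W\le W_2$. Using $(1-x)^{3/2}\ge1-1.5x$ we get
$$\frac{|ds'/dV|}{ds/dV}\ge\Big(\frac{W_1-\epsilon}{W_2}\Big)^3>\frac{W_1}{W_2}.$$

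In both cases $W_2|ds'/dV|-W_1\,ds/dV$ has the sign $-\varsigma$. Its integral over $V$ is the left side of (11), whereas the right side has the sign $\varsigma$. This contradiction proves the Proposition. ∎

## VI. Unbounded acceleration.

In the Hamiltonian of (1), replace $\sqrt{2r}$, where $r=E-U$, by a smooth increasing function of $r\in\mathbb R$. We require that it equal $\sqrt{2r}$ for $r\ge1$ and have a bounded negative second derivative. The modified flow is globally defined and area preserving, with zero net flux. It is the true flow while $E\ge V_{\mathcal A}+1$.

Divide the $y$ axis into equal short steps, with maps $f_j$. By the analogue of (2), short enough steps have two twist properties:

- At fixed initial time, the final time decreases strictly with the initial energy.
- At fixed final time, the final energy increases strictly with the initial time.

### A. The upper envelope.

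Start with the curve of gap velocity $v_0$, parametrized by the entry time $s\in\mathbb R$. Put $e_0=v_0^2/2$, and let $(t_j(s),E_j(s))$ be the curve after $j$ steps.

Call $s$ a *$j$-record* if $t_j(s')>t_j(s)$ for all $s'>s$. Each vertical line contains exactly one record point, the one with the largest parameter. Let $U_j$ be the set of points on or below the record point of their vertical.

We prove by induction that the $j$th curve lies in $U_j$, that $(j+1)$-records are $j$-records, and that $f_jU_j\subset U_{j+1}$. The first statement is clear for $j=0$. Assume it for $j$.

If $s$ is not a $j$-record, the record $s'>s$ on its vertical is higher. By twist, $t_{j+1}(s')<t_{j+1}(s)$. So $s$ is not a $(j+1)$-record.

Next let $z\in U_j$ lie on the vertical of the record $s$. The time coordinate of $f_jz$ is at least $t_{j+1}(s)$. The $(j+1)$-record $s'$ on the vertical of $f_jz$ therefore has $s'\ge s$, and hence $t_j(s')\ge t_j(s)$. By the second twist property its point is at least as high as $f_jz$. This proves the inclusion and completes the induction.

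Area preservation and zero flux now show that the mean height $m_j$ of $U_j$ is nondecreasing, with $m_0\ge e_0$.

For large $e_0$, every $j$-record has energy at least $E_{\max}/2$, where $E_{\max}\ge m_j$ is the largest record energy at step $j$. To see this, recall that $|dE/dy|\le A$. The claim is then immediate within distance $E_{\max}/(10A)$ of the start.

Further along, suppose it fails. Over a preceding stretch of about that length, one record would have $E\ge0.9E_{\max}$ and another $E\le0.6E_{\max}$. Their travel times would differ by at least a constant times $\sqrt{E_{\max}}$. But records keep their order, including their order with the $2\pi$ translates, so their travel times differ by at most $2\pi$. This proves the claim.

It follows that all records are true trajectories up to step $j$, with $E_j\ge m_j/2$. The closures of the record sets modulo $2\pi$ are nested, compact and nonempty. If $m_j\to\infty$, any common point gives a trajectory with $v\to\infty$.

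### B. The envelope cannot stay bounded.

Suppose $m_j$ is bounded. Then all $U_j$ contain $\{E\le e_0/2\}$ and lie below a common bound. Every finite block and its mirror image occur to the right of the start. So there is $e_*$ such that no modified trajectory visits both $E\le e_0/3$ and $E>e_*$, in either order.

Suppose boundedness also occurs for some starting barrier and some $\hat e_0>3(e_*+1)$, with corresponding bound $\hat e_*$. Then every trajectory starting with $e_*<E<e_*+1$ stays forever between $e_0/3$ and $\hat e_*$. For large $e_0$ these are true trajectories in a bounded window above an admissible velocity. They have positive area, contradicting Theorem 1.

Hence $m_j\to\infty$ for all sufficiently large $v_0$, which proves Theorem 2. ∎

## VII. Minimal flight lengths.

### A. Separating the mean potential.

For each barrier type $X$, subtract the spatial mean from the indicator function of the barriers of that type, and let $b_X(y)$ be a primitive. Since $\zeta_{n+1}=\zeta_n+\alpha-s_n$, we may take, for $0\le r\le L$,
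$$b_{\mathcal A}(nL+r)=-l\zeta_n+s_n\min(r,l)-\alpha lr/L+\text{const},$$
and similarly for $b_{\mathcal B}$. These are bounded, piecewise affine functions of $\zeta_n$, with jumps only at $0$ and $1-\alpha$. We choose the constants so that their means over $(\zeta_n,r)$ vanish. Then
$$\sqrt{2(E-U)}=\bar h(E)+\partial_yF,\qquad F=\sum_Xb_X(y)\Big[\sqrt{2(E-V_X)}-\sqrt{2E}\Big],$$
where $\bar h$ is the spatial mean of the left side.

In the canonical variables $(\vartheta,E)$, with $\vartheta=t-F_E$, the Hamiltonian is $\bar h(E)+A\cos(\vartheta+F_E)$. Let $(\phi,I)$ be action-angle variables for $\bar h(E)+A\cos\vartheta$ at high energy, and put $\varepsilon=(2I)^{-1/2}$.

The action $I$ is the $\vartheta$ average of $E=\bar h^{-1}(\text{const}-A\cos\vartheta)$. Thus $E/I-1$ and $\vartheta-\phi$ are $O(\varepsilon)$. They have convergent expansions in $\varepsilon$ whose coefficients are trigonometric polynomials in $\phi$. The frequency satisfies $\Omega(I)\sim\varepsilon$ and $\Omega'(I)\sim-\varepsilon^3$. Hence
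$$\frac{dI}{dy}=-R_\phi,\qquad \frac{d\phi}{dy}=\Omega(I)+R_I,\qquad R=\sum_{i=3}^8\varepsilon^iR_i(y,\phi)+O(\varepsilon^9). \tag{14}$$
This expansion may be differentiated in $\phi$ and $I$.

The leading term is $f\,b(y)\sin\phi$, with $f=-A\varepsilon^3$ and $b=\sum_XV_Xb_X$. Each $R_i$ is a trigonometric polynomial in $\phi$. Its coefficients are linear in the $b_X$ for $i\le5$, and have linear and quadratic terms for $6\le i\le8$.

### B. Oscillatory integrals.

Put $N=v^6$ and $B=\log^2v$. Call $I_0\in[v^2/10,3v^2]$ *good* if, with $\Omega_0=\Omega(I_0)$,
$$\Big|\int b_Xe^{ij\Omega_0y}dy\Big|\le C_0B,\qquad \Big|\int b_Xb_{X'}e^{ij\Omega_0y}dy\Big|\le C_0vB. \tag{15}$$
We require this on all intervals of length at most $N$, and for the finitely many $j\ne0$ occurring in the $R_i$.

For a large constant $C_0$, the other values of $I_0$ have measure at most $v^2/100$. To prove this, expand each amplitude in a Fourier series in $\zeta_n$ and truncate at $|m|\le N$. There are three contributions.

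- The truncation error at distance $d$ from a jump is $O(\min(1,1/(Nd)))$. The points $\zeta_n$ in question are separated by at least $c/N$, so the total error is $O(\log N)$.
- The mode $m=0$ gives a geometric sum of size $O(v)$. For $b_X$ it is multiplied by a cell integral of size $O(1/v)$, because the mean vanishes.
- The remaining modes contribute at most
$$C\sum_{0<|m|\le N}\frac1{|m|}\min\big(N,\|m\alpha+\lambda\|^{-1}\big),\qquad \lambda=\frac{jL\Omega_0}{2\pi}. \tag{16}$$

As $I_0$ varies, $\lambda$ covers an interval of length comparable to $1/v$, with $|\lambda|$ comparable to $1/v$ and with nearly uniform density up to constant factors.

Terms of (16) with $\|m\alpha\|>2\max|\lambda|$ sum to $O(\log^2N)$. The other indices are at least $cv$ apart from each other and from zero. Each contributes $O(v\log N/|m|)$ on average, so their mean sum is also $O(\log^2N)$. Markov's inequality proves the claim.

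### C. A nearly conserved quantity.

Suppose a trajectory has a good action $I_0$ at position $y_0$. Let $\hat R$ be the finite sum in (14) with its $\phi$ average removed. For $0\le y-y_0\le N$ define
$$G=\int_{y_0}^y\hat R\big(y',\phi+\Omega_0(y'-y),I\big)\,dy',\qquad Z=\int_{y_0}^yb(y')e^{i\Omega_0(y'-y)}dy' .$$
Then $G_y+\Omega_0G_\phi=\hat R$ and $d|Z|^2/dy=2b\operatorname{Re}Z$. By (15),
$$Z=O(B),\qquad G=f\operatorname{Im}(Ze^{i\phi})+O(v^{-4}B).$$
The same estimate holds after differentiation in $\phi$, and an $I$ derivative gains a factor $v^{-2}$.

Put $\mathcal I=I+G_\phi+\frac12ff_I|Z|^2$. Then $|\mathcal I-I|\le C_1v^{-3}B$, and (14) gives
$$\frac{d\mathcal I}{dy}=G_{\phi\phi}(\Omega-\Omega_0)+\Big[G_{\phi\phi}R_I-G_{\phi I}R_\phi+ff_I\,b\operatorname{Re}Z\Big]+O(v^{-9}).$$
The leading terms in the bracket cancel, because
$$\operatorname{Im}(Ze^{i\phi})\sin\phi+\operatorname{Re}(Ze^{i\phi})\cos\phi=\operatorname{Re}Z .$$
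What remains of the bracket is $O(v^{-9}B)$.

Set $d=4C_1v^{-3}B$. While $|I-I_0|\le d$, we therefore have $|d\mathcal I/dy|\le Cv^{-9}B^2$. To reach $I_0\pm d$, the quantity $\mathcal I$ must change by at least $d/2$. This takes a distance of at least $cv^6/B$.

Finally, a trajectory leaving $[v/2,2v]$ must carry $I$ across $[v^2/6,v^2/3]$ or $[v^2,3v^2/2]$. Each interval contains at least $cv^2/d$ good actions spaced by $d$. The distances needed to pass them add up to at least
$$c\,\frac{v^2}{d}\cdot\frac{v^6}{B}=c'\,\frac{v^{11}}{\log^4v}.$$
The corresponding time is at least $c''v^{10}/\log^4v$, which gives the bound on $v(t)$. This proves Theorem 3. ∎

## VIII. Conclusion

Above an admissible velocity, the Fibonacci lattice confines no set of positive area to a bounded velocity window. On every length scale it contains two blocks that differ by the exchange of two neighboring barriers. This one exchange forces the loss of a fixed fraction of the surviving area. The result holds at the parameters and plateau velocity of Ref. [2], and extends to all Sturmian lattices. At high velocities it implies unbounded Fermi acceleration, whose rate in the Fibonacci lattice is limited by Theorem 3.

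Several questions remain open. Theorem 1 concerns escape from bounded windows. It does not show that almost every particle eventually reverses direction, and it says nothing about the chaotic region below the threshold. We do not claim that the exponents $\gamma$ and 11 are optimal, and the starting velocities in Theorems 2 and 3 are not explicit.
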